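\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\FC}{\mathcal C}
\newcommand{\Li}{\mathcal L}
\newcommand{\To}{\mathcal T}
\newcommand{\K}{\mathcal K_2}
\newcommand{\iu}{\mathrm i}
\newcommand{\eu}{\mathrm e}
\newcommand{\di}{\mathrm d}
\newcommand{\Hc}{H^{\mathrm c}}
\newcommand{\Pc}{P^{\mathrm c}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\prop}{\mathrm{prop}}
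\newcommand{\rot}{\mathrm{rot}}
\newcommand{\stopo}{\sigma^{\mathrm{top}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title[Spin conductivity without symmetries or a spectral gap]{Spin conductivity without symmetries\\ and without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear response of spin currents in insulators of independent fermions that do not conserve spin. We prove that the conventional and the proper spin conductivity coincide, with no symmetry assumption, when the volume average is taken with a smooth window. This holds for gapped periodic models, discrete or continuum, for gapped ergodic lattice models, and in a mobility gap. With sharp cutoffs, either the two coincide or the proper one depends on the unit cell, and the second case occurs.

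We then bound the distance of the spin conductivity from the value given by the spin-Chern number, in terms of the size $\lambda$ of the spin-flipping terms. It is $O(\lambda^2)$ in a spectral gap, $O(\lambda^2|\log\lambda|^{2d+4})$ at every Fermi energy in a mobility gap of an Anderson-type model, and $O(\lambda|\log\lambda|^{d+3})$ on average over a mobility gap for general ergodic disorder. Examples show that the three powers of $\lambda$ are optimal, and that the bound $O(\lambda^2)$ is false for Anderson-type models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the spin current induced by a weak electric field in an insulator whose Hamiltonian $H$ does not commute with the spin $S$. Two operators are in use for this current:
\begin{enumerate}[label=(\roman*)]
\item the \emph{conventional} current $J_{\conv,i}=\frac12\{\iu[H,X_i],S\}$;
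\item the \emph{proper} current $J_{\prop,i}=\iu[H,X_iS]$ of \cite{SZXN}.
\end{enumerate}
They differ by a term containing the spin torque $\To=\iu[H,S]$:
\begin{equation}\label{eq:JJ}
J_{\conv,i}=\iu[H,X_iS]-\tfrac12\{X_i,\To\}.
\end{equation}

For gapped periodic $H$, Marcelli, Panati and Teufel \cite[Theorem 5.7]{MPT} computed both conductivities and obtained $\sigma_\prop=\sigma_\conv+\sigma_\rot$. They showed that the rotation term $\sigma_\rot$ is independent of the unit cell under a rotational symmetry, and that it vanishes for certain discrete models with this symmetry. They also showed that the conductivity is within $O(\lambda)$ of its quantized value if the spin-flipping terms have size $\lambda$. Fresta and Marcelli \cite{FM} improved this to $O(\lambda^2)$, and proved this order optimal, for gapped periodic honeycomb models with threefold rotation symmetry and time-reversal symmetry. They proposed the case of a mobility gap as a further problem.

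We answer the following two questions.
\begin{enumerate}[label=(Q\arabic*)]
\item Do the two currents give the same conductivity, independently of the unit cell, when there is no symmetry?
\item Does the spin conductivity exist in a mobility gap, and how close is it to being quantized?
\end{enumerate}

\subsection{Two ways of averaging over the volume}
The last term in \eqref{eq:JJ} grows linearly in space. Hence the boundary layer of a large box contributes as much as its interior to the average of $J_\prop$, and the form of the cutoff matters.

In \cite{MPT} the cutoff is the characteristic function of a dilated unit cell. We show that for $d\ge2$ the resulting $\sigma_\prop$ satisfies \emph{Unit Cell Consistency}, that is, independence of the basis of the lattice, only if it equals $\sigma_\conv$. We also give a model in which it does not. For this reason we average with a window $\varphi(x/L)$, where $\varphi$ is any compactly supported $C^1$ function of integral one. This average refers to no cell, and it agrees with the one in \cite{MPT} whenever the latter is consistent.

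\subsection{Main results on spin transport and conductivity}
Theorem \ref{thm:equal} states that $\sigma_\prop=\sigma_\conv$ for every window, in each of the four classes of models below. Theorems \ref{thm:quant} and \ref{thm:sharp} describe the deviation of the common value from the quantized one:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
class & upper bound & examples reach\\ \hline
(P) periodic with a gap, discrete or continuum & $\lambda^2$ & $\lambda^2$\\
(G) ergodic with a gap & $\lambda^2$ & $\lambda^2$\\
(A) Anderson type, mobility gap & $\lambda^2|\log\lambda|^{2d+4}$ & $\lambda^2|\log\lambda|$\\
(M) ergodic, mean over a mobility gap & $\lambda|\log\lambda|^{d+3}$ & $\lambda$
\end{tabular}
\end{center}
Class (P) is the full setting of \cite{MPT} and contains the models of \cite{FM}. Class (A) contains the Kane--Mele model with a random on-site potential, at Fermi energies where it is localized.

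The equality of the conductivities comes from the continuity equation. The quadratic bound comes from the invariance of the conductivity under the rotations $\eu^{\iu\theta S}$, which cancels the first order in $\lambda$.

The main difficulty is the mobility gap. For charge, the current is a commutator with $H$, and this cancels the small denominators in Kubo's formula. For spin, the torque term in \eqref{eq:JJ} leaves them in place, and there is no gap on which to base perturbation theory. We pass to boxes of side $\log(1/\lambda)$ and expand in $\lambda$ using the random level spacing at the Fermi energy. In class (A) a two-level estimate shows that this spacing is rarely small.

We do not determine the optimal powers of the logarithm, and we do not treat interacting systems.

\subsection{Further reference to the literature}
The vanishing of the mean torque in periodic models is proved in \cite{MPTa,MPT,MM}. Quadratic deviations in specific models were observed in \cite{MU}. The spin-Chern number without spin conservation is studied in \cite{Pr,SB}, and we use the splitting of $H$ from \cite{SB}. An imaginary-time formula for gapped periodic models appears in \cite{FM}.

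For charge transport in a mobility gap we rely on \cite{BES,AG,BGKS}. The combination of boxes of logarithmic size with Minami's estimate \cite{Mi} is due to Klein, Lenoble and M\"uller \cite{KLM}, who used it for Mott's formula. Our proof of the two-level estimate is that of Combes, Germinet and Klein \cite{CGK}; see \cite{HK} for couplings of higher rank.

As in \cite{MPT,FM}, the proper conductivity here is the response of $J_\prop$ to a \emph{uniform} field. The coefficient defined in \cite{SZXN} through a spatially modulated field is a different quantity and is not considered.

\section{Covariant operators and trace per unit volume}

Let $\Gamma\subset\R^d$ be a lattice, and let $\FC$ be a bounded fundamental cell of volume $|\FC|$. The configuration space $\X$ is $\R^d$ or a discrete $\Gamma$-invariant set. On $L^2(\X)\otimes\C^N$ we have the position operators $X_i$, the projections $\chi_B$ onto sets $B$, and the spin $S=1\otimes s$, where $s$ is a Hermitian matrix. We write $S=\sum_\kappa\kappa\,\pi_\kappa$ for its spectral decomposition. The (magnetic) translations $T_\gamma$ commute with $S$.

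For random models $\X$ is discrete, $T_\gamma$ is a shift up to phases, and $\Gamma$ acts ergodically on a probability space $(\Omega,\Prob)$. A random kernel $A=(A_{xy})$ of $N\times N$ matrices is \emph{covariant} if $T_\gamma A_\omega T_\gamma^*=A_{\gamma\omega}$. Its trace per unit volume is
\[
\tau(A)=|\FC|^{-1}\,\E\Tr(\chi_\FC A\chi_\FC).
\]
The same formula without $\E$ applies to periodic operators that are trace class on compact sets.

We use the following facts \cite{BES,BGKS}. The covariant kernels with $\|A\|_2^2:=\tau(A^*A)<\infty$ form a Hilbert space $\K$, on which $\|A^*\|_2=\|A\|_2$ and $\tau(AB)=\tau(BA)$. Uniformly bounded covariant operators belong to $\K$ and act on it from the left and from the right.

If $H$ is such an operator and is self-adjoint, its left and right actions are commuting self-adjoint operators on $\K$. We denote their spectral variables by $(E,E')$, and their joint spectral measures by $m_{A,B}$ and $m_A=m_{A,A}$. The Liouvillian $\Li=[H,\cdot\,]$ is multiplication by $\xi=E-E'$.

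\section{The unperturbed models}

Let $\mu$ be the Fermi energy. Put $P=\chi_{(-\infty,\mu]}(H)$, $Q=1-P$ and $G(z)=(H-z)^{-1}$. (In \cite{MPT}, $H$ and $P$ are called $H_0$ and $\Pi_0$.) A \emph{lattice Hamiltonian} is a covariant self-adjoint operator with $\|H\|\le h$ and $H_{xy}=0$ for $|x-y|>r$, where $h$ and $r$ are not random. For such operators we take $|\mu|\le h$.

\begin{assumption}\label{ass}
The model belongs to one of the following classes.
\begin{enumerate}[leftmargin=*]
\item[(P)] The hypotheses of \cite[Assumption 3.1, Definition 5.1]{MPT} hold. That is, $H$ is periodic, self-adjoint and bounded below; its Bloch--Floquet--Zak fibres have a common domain, on which they depend smoothly on the quasi-momentum and on which $S$ acts boundedly; $\mu\notin\spec H$; and the fibres of $P$ have finite rank.

\item[(G)] $H$ is a lattice Hamiltonian and $\dist(\mu,\spec H)\ge g>0$ almost surely.

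\item[(A)] $H$ is a lattice Hamiltonian of the form
\[
H=H^{\rm bg}+\sum_{x,\alpha}\omega_{x\alpha}\,\chi_x\otimes e_\alpha .
\]
The $\omega_{x\alpha}$ are independent of each other and of $H^{\rm bg}$, and have uniformly bounded densities. The $e_\alpha$ are orthogonal projections of rank $m\in\{1,2\}$ which commute with $s$ and sum to the identity. If $m=2$, we require an antiunitary $\Theta$, acting in the same way at every site, which commutes with $H$ and the $e_\alpha$, anticommutes with $S$, and satisfies $\Theta^2=-1$. Finally, for some $\nu\in(0,1)$,
\begin{equation}\label{eq:FM}
\sup_{0<\eta\le1}\E\|\chi_xG(\mu+\iu\eta)\chi_y\|^\nu\le C\eu^{-c|x-y|}.
\end{equation}

\item[(M)] $H$ is a lattice Hamiltonian, $\mu$ ranges over a compact interval $I$, and for some open interval $I'\supset I$,
\begin{equation}\label{eq:DL}
\sup_{0<\eta\le1}\ \eta\int_{I'}\E\|\chi_xG(u+\iu\eta)\chi_y\|^2\,\di u\le C\eu^{-c|x-y|}.
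\end{equation}
\end{enumerate}
\end{assumption}

Condition \eqref{eq:FM} is the mobility gap condition of \cite{AG}. Condition \eqref{eq:DL} is a form of time-averaged dynamical localization; compare \cite{Gr}. The case $m=2$ describes a spin-independent potential in a time-reversal invariant system. For both values of $m$ the compression of $G(z)$ to the range of $\chi_x\otimes e_\alpha$ is a scalar. So $G(z)$ depends on each coupling as in the scalar Anderson model, for which criteria for \eqref{eq:FM} are given in \cite{Ai,AW}.

The spin-conserving part of $H$ and the remainder are
\[
\Hc=\sum_\kappa\pi_\kappa H\pi_\kappa,\qquad V=H-\Hc .
\]
For lattice Hamiltonians we set $\lambda=\operatorname{ess\,sup}\|V\|$. This is comparable to $\operatorname{ess\,sup}\|[H,S]\|$, with constants depending only on $s$. In class (P), where $V$ may be unbounded, we set
\[
\lambda=\|VG(\mu)\|+\sum_l\|[V,X_l]G(\mu)\|.
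\]

\section{The linear response}

The field points in the direction $j$. In class (P), the first-order term of the non-equilibrium almost-stationary state of \cite{MPT} is
\begin{equation}\label{eq:Pi1}
\Pi_1=\frac{\iu}{2\pi}\oint G(z)\,[[X_j,P],P]\,G(z)\,\di z ,
\end{equation}
where the contour encloses the spectrum below $\mu$. It is the off-diagonal solution of $[H,\Pi_1]=[X_j,P]$. We take three facts from \cite[Corollary 5.6, Theorem 5.12, Proposition 6.6, Lemma 6.7]{MPT}.
\begin{enumerate}[label=(F\arabic*)]
\item $J_{\prop,i}\Pi_1=\mathsf O+X_i\mathsf R$, where $\mathsf O=\iu[H,X_i]S\Pi_1$ and $\mathsf R=\To\Pi_1$ are periodic and trace class on compact sets.
\item $\re\tau(\mathsf O)=\tau(J_{\conv,i}\Pi_1)$ and $\tau(\mathsf R)=0$.
\item If $[H,S]=0$, then $\tau(J_{\conv,i}\Pi_1)=\iu\tau(SP[[X_i,P],[X_j,P]])$.
\end{enumerate}

For lattice Hamiltonians we use Kubo's formula, as in \cite{BGKS,FM}. Thus we linearize in the field strength $\varepsilon$ before taking the adiabatic limit. The response to the potential $-\varepsilon\eu^{\eta t}X_j$ is
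\[
\Pi_1^\eta=(\Li-\iu\eta)^{-1}[X_j,P]\in\K .
\]
That $[X_j,P]\in\K$ follows from the Combes--Thomas estimate in class (G), and from Lemma \ref{lem:approx} in classes (A) and (M). In class (G), $\Pi_1^\eta$ converges to \eqref{eq:Pi1} as $\eta\to0$. In class (P) we put $\Pi_1^\eta=\Pi_1$.

\begin{definition}
A \emph{window} is a real function $\varphi\in C^1_c(\R^d)$ with $\int\varphi=1$. With $\varphi_L=\varphi(X/L)$, we define
\begin{align*}
\sigma_{\conv,ij}&=\lim_{\eta\to0^+}\tau(J_{\conv,i}\Pi_1^\eta),\\
\sigma_{\prop,ij}&=\lim_{L\to\infty}\ \lim_{\eta\to0^+}L^{-d}\,\E\re\Tr(\varphi_LJ_{\prop,i}\Pi_1^\eta).
\end{align*}
\end{definition}

\section{Results on the $S$-conductivity}

\subsection{The two conductivities}

\begin{theorem}[Existence and equality]\label{thm:equal}
In classes {\rm(P), (G), (A)}, and for almost every $\mu\in I$ in class {\rm(M)}, both conductivities exist, and for every window
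\[
\sigma_{\prop,ij}=\sigma_{\conv,ij}=:\sigma_{ij}.
\]
In classes {\rm(G)} and {\rm(A)}, moreover, the entries of $\Pi_1^\eta$ converge in $L^1(\Prob)$ to those of a kernel $\Pi_1$, and $L^{-d}\re\Tr(\varphi_LJ_{\prop,i}\Pi_1)\to\sigma_{ij}$ almost surely.
\end{theorem}

To compare this with sharp cutoffs, let $a=(a_1,\dots,a_d)$ be a basis of $\Gamma$, and let $\FC_a=\{\sum_l\alpha_la_l:-\frac12\le\alpha_l<\frac12\}$. In class (P), the proper conductivity of \cite[Theorem 5.7]{MPT} is
\[
\sigma^a_{\prop,ij}=\sigma_{\conv,ij}+\sigma^a_{\rot,ij},\qquad
\sigma^a_{\rot,ij}=|\FC|^{-1}\re\Tr(\chi_{\FC_a}X_i\mathsf R\chi_{\FC_a}).
\]

\begin{proposition}[Unit Cell Consistency]\label{prop:UCC}
In class {\rm(P)} with $d\ge2$, the tensor $\sigma^a_\prop$ is independent of the basis $a$ if and only if $\sigma^a_\prop=\sigma_\conv$ for every $a$.
\end{proposition}

\subsection{When $S$ is approximately conserved}
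Let $\Pc$ be the Fermi projection of $\Hc$, and set
\[
\stopo_{ij}=\iu\tau\big(S\Pc[[X_i,\Pc],[X_j,\Pc]]\big).
\]
For $d=2$ we have $2\pi\stopo_{12}=\sum_\kappa\kappa\,\mathrm{Ch}(\Pc\pi_\kappa)$, where the Chern numbers $\mathrm{Ch}$ are integers \cite{BES,AG}. This sum is the spin-Chern number of \cite[Section 5.2]{MPT}.

\begin{theorem}[Distance from quantization]\label{thm:quant}
There are $\lambda_0,C>0$ such that the following holds for $\lambda\le\lambda_0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item In classes {\rm(P)} and {\rm(G)}, $\ |\sigma_{ij}-\stopo_{ij}|\le C\lambda^2$.
\item In class {\rm(A)}, if $\Hc$ also satisfies \eqref{eq:FM}, then
\[
|\sigma_{ij}-\stopo_{ij}|\le C\lambda^2|\log\lambda|^{2d+4}.
\]
\item In class {\rm(M)}, if $\Hc$ also satisfies \eqref{eq:DL}, then
\[
\int_I|\sigma_{ij}-\stopo_{ij}|\,\di\mu\le C\lambda|\log\lambda|^{d+3}.
\]
\end{enumerate}
For lattice Hamiltonians, $\lambda_0$ and $C$ depend only on $\X,\Gamma,s,h,r$ and the constants and intervals in Assumption \ref{ass}. In class {\rm(P)} they depend only on $\Gamma$, $s$, the rank of the fibres of $P$, and upper bounds for $\mu-\inf\spec H$, $\|G(\mu)\|$, $\|[H,X_l]G(\mu)\|$ and $\|(H-\mu)SG(\mu)\|$.
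\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $d=2$ and $s=\frac12\operatorname{diag}(1,-1)$. There are three families of time-reversal invariant models, indexed by small $\lambda>0$ and satisfying the hypotheses of Theorem \ref{thm:quant} uniformly, such that $\stopo_{12}=\sigma_{21}=0$ and, respectively:
\begin{enumerate}[label={\rm(\roman*)}]
\item the model is in {\rm(P)} and {\rm(G)}, $|\sigma_{12}|\ge c\lambda^2$, and $\sigma^a_\prop$ depends on the basis $a$;
\item the model is in {\rm(A)} and $|\sigma_{12}|\ge c\lambda^2|\log\lambda|$;
\item the model is in {\rm(M)} and $\int_I|\sigma_{12}|\,\di\mu\ge c\lambda$.
\end{enumerate}
\end{theorem}

The lower bound in (i) was first obtained, in a different model, in \cite{FM}. The three theorems are proved in Section \ref{sec:proofs}, and Proposition \ref{prop:UCC} in Appendix \ref{app}.

\section{Proofs}\label{sec:proofs}

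We fix $i,j$ and write $J=J_{\conv,i}$ and $v_l=\iu[H,X_l]$. The constants $C,c>0$ may change from line to line. For lattice Hamiltonians and $t\ge0$, put
\begin{gather*}
p_t=P\eu^{t(H-\mu)},\qquad q_t=Q\eu^{-t(H-\mu)},\\
B_t=q_tX_jp_t,\qquad F_t=\Tr\big(\chi_\FC\,q_{t/2}X_jp_tJq_{t/2}\,\chi_\FC\big).
\end{gather*}

\subsection{Reduction to finite volume}
In this subsection the model is in class (A) or (M). The symbol $\av{\cdot}$ stands for $\E$ in class (A), and for $\int_I\di\mu\,\E$ in class (M).

For a finite set $\Lambda\subset\X$, let $H^\Lambda$ be the compression of $H$ to $\Lambda$. A superscript $\Lambda$ indicates an object built from $H^\Lambda$ and extended by zero. The \emph{levels} are the eigenvalues of $H^\Lambda$, listed with multiplicity. In class (A) with $m=2$ the eigenvalues come in Kramers pairs, and each pair counts as one level. Let $\delta_1\le\delta_2$ be the two smallest distances from $\mu$ to a level.

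\begin{lemma}\label{lem:count}
We have $\av{1_{\delta_1\le a}}\le C|\Lambda|a$. In class {\rm(A)} we also have
\[
\Prob(\delta_1\le a,\ \delta_2\le b)\le C|\Lambda|^2ab .
\]
\end{lemma}

\begin{proof}
In class (M) the first bound holds because there are $N|\Lambda|$ eigenvalues.

In class (A), let $\chi^a$ be the spectral projection of $H^\Lambda$ on $[\mu-a,\mu+a]$, and let $n(a)=m^{-1}\Tr\chi^a$. By spectral averaging \cite{CH}, the integral of $\Tr((\chi_x\otimes e_\alpha)\chi^a)$ over $\omega_{x\alpha}$, with all other variables fixed, is at most $Ca$. Summing over $x$ and $\alpha$ gives the first bound.

For the second, define $n_{x\alpha}(b)$ like $n(b)$, but with $\omega_{x\alpha}$ replaced by an independent copy. This replacement is a perturbation of rank $m$ and of definite sign, so it changes the number of eigenvalues in an interval by at most $m$. Thus $n(b)\ge2$ implies $n_{x\alpha}(b)\ge1$, and
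\[
\E\big[n(a)1_{n(b)\ge2}\big]\le\sum_{x,\alpha}\E\big[\Tr((\chi_x\otimes e_\alpha)\chi^a)\,1_{n_{x\alpha}(b)\ge1}\big]\le C|\Lambda|a\cdot C|\Lambda|b .\qedhere
\]
\end{proof}

From now on $\Lambda=\{x\in\X:|x|\le\ell\}$, with $\ell$ large enough that $|x|\le\ell/4$ on $\FC$.

\begin{lemma}\label{lem:approx}
Uniformly in $t\ge0$, for $f\in\{p_t,q_t\}$,
\begin{equation}\label{eq:decay}
\av{\|\chi_xf\chi_y\|}\le C\eu^{-c|x-y|}.
\end{equation}
Moreover, for $|x|,|y|\le\ell/4$,
\begin{equation}\label{eq:approx}
\av{\|\chi_x(B_t-B_t^\Lambda)\chi_y\|}+\av{|F_t-F_t^\Lambda|}\le C\eu^{-c\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=G(\mu+\iu\eta)$ with $0<|\eta|\le1$. Then
\begin{equation}\label{eq:G}
\av{\|\chi_xG\chi_y\|}\le C|\eta|^{\nu-1}\eu^{-c|x-y|}.
\end{equation}
In class (A) this follows from \eqref{eq:FM} and $\|G\|\le|\eta|^{-1}$. In class (M) it follows, with $\nu=1/2$, from \eqref{eq:DL} and the Cauchy--Schwarz inequality. Since $\|\chi_x\chi_{\{\mu\}}(H)\chi_x\|\le|\eta|\,\|\chi_xG\chi_x\|$, the energy $\mu$ is not an eigenvalue of $H$ outside a null set. The same is true of $H^\Lambda$ by Lemma \ref{lem:count}.

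As in \cite{AG}, write
\[
p_t=\frac{\iu}{2\pi}\oint\eu^{t(z-\mu)}G(z)\,\di z
\]
over the boundary of $[-h-1,\mu]\times[-1,1]$, with a strong principal value at $z=\mu$. The exponential has modulus at most one. We use \eqref{eq:G} on the side $\re z=\mu$ and the Combes--Thomas estimate on the other sides. This proves \eqref{eq:decay} for $p_t$, and $q_t$ is treated in the same way.

For $|x|\le\ell/2$ the resolvent identity reads
\[
\chi_x(G^\Lambda-G)=\chi_xG(1-\chi_\Lambda)(HG^\Lambda-1).
\]
So $\av{\|\chi_x(G^\Lambda-G)\|}\le C|\eta|^{-2}\eu^{-c\ell}$. The same average is at most $C|\Lambda||\eta|^{\nu-1}$, by \eqref{eq:G} and because
\[
\av{\|G^\Lambda\|}\le|\eta|^{\nu-1}\av{\delta_1^{-\nu}}\le C|\Lambda||\eta|^{\nu-1}.
\]
The geometric mean of the two bounds, with weight $\nu/4$ on the first, is at most $C|\eta|^{\nu/2-1}\eu^{-c\ell}$. This is integrable in $\eta$. The other sides of the contour are again covered by the Combes--Thomas estimate, so
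\begin{equation}\label{eq:ff}
\av{\|\chi_x(f-f^\Lambda)\|}\le C\eu^{-c\ell},\qquad |x|\le\ell/2 .
\end{equation}

Let $\chi'$ be the projection onto $\{|x|\le\ell/2\}$. By \eqref{eq:decay} and \eqref{eq:ff}, we may replace $X_j$ by $X_j\chi'$ in the four expressions in \eqref{eq:approx}, at a mean cost $C\eu^{-c\ell}$. Each factor $p$ or $q$ then stands next to $\chi_x$, $\chi_y$, $\chi_\FC$ or $\chi'$, and all factors have norm at most $C\ell$. Applying \eqref{eq:ff} to one factor at a time, and using $J^\Lambda=\chi_\Lambda J\chi_\Lambda$, proves \eqref{eq:approx}.
\end{proof}

By \eqref{eq:decay} and H\"older's inequality, the sums defining products of $p_t$, $q_t$, $X_l$ and finite-range kernels converge absolutely outside a null set. We rearrange such products without further comment.

\begin{lemma}\label{lem:finite}
For every configuration, and every $\lambda\ge\|V\|$,
\[
\|B_t^\Lambda\|\le\ell\,\eu^{-t\delta_2},\qquad |F_t^\Lambda|\le C\ell^2\Big(\frac1{1+t}+\lambda\Big)\eu^{-t\delta_2/2}.
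\]
\end{lemma}

\begin{proof}
We omit the superscript $\Lambda$. If $P$ or $Q$ vanishes there is nothing to prove. Otherwise let $a$ and $b$ be the distances from $\mu$ to the nearest occupied and unoccupied level. Then $a+b\ge\delta_2$, $\|p_t\|\le\eu^{-ta}$ and $\|q_t\|\le\eu^{-tb}$, which gives the first bound. By \eqref{eq:JJ}, with $K=H-\mu$,
\begin{equation}\label{eq:pJq}
p_tJq_{t/2}=\iu(Kp_t)X_iS\,q_{t/2}-\iu p_tX_iS\,(Kq_{t/2})-\tfrac12p_t\{X_i,\To\}q_{t/2}.
\end{equation}
Here $\|Kp_t\|\le C(1+t)^{-1}\eu^{-ta/2}$ and $\|Kq_t\|\le C(1+t)^{-1}\eu^{-tb/2}$. Also $\|\To\|=\|[V,S]\|\le C\lambda$. The second bound follows.
\end{proof}

\subsection{The adiabatic limit}

\begin{lemma}\label{lem:limit}
In classes {\rm(G), (A), (M)}, let $A$ be a bounded covariant operator of finite range. Then $\tau(A\Pi_1^\eta)$ converges as $\eta\to0^+$, for almost every $\mu\in I$ in class {\rm(M)}, and
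\begin{equation}\label{eq:imag}
\sigma_{\conv,ij}=\frac2{|\FC|}\re\int_0^\infty\E F_t\,\di t .
\end{equation}
In classes {\rm(G)} and {\rm(A)} the entries of $\Pi_1^\eta$ converge in $L^1(\Prob)$. If $\|V\|\le\lambda$ and $\lambda>0$ is small, then
\begin{align}
\int_{1/\lambda}^\infty|\E F_t|\,\di t&\le C\lambda^2|\log\lambda|^{2d+2}&&\text{in class {\rm(A)}},\label{eq:tailA}\\
\int_I\int_{1/\lambda}^\infty|\E F_t|\,\di t\,\di\mu&\le C\lambda&&\text{in class {\rm(M)}}.\label{eq:tailM}
\end{align}
\end{lemma}

\begin{proof}
We have $[X_j,P]=B_0-B_0^*$ and $B_t=\eu^{-t\Li}B_0$. On the subspace $Q\K P$, which contains $B_0$, the variable $\xi$ is strictly positive. By the spectral theorem,
\begin{equation}\label{eq:Laplace}
\Pi_1^\eta=Z^\eta+(Z^\eta)^*,\qquad Z^\eta=\lim_{T\to\infty}\int_0^T\eu^{\iu\eta t}B_t\,\di t\quad\text{in }\K .
\end{equation}
Cyclicity gives $\tau(JB_t)=|\FC|^{-1}\E F_t$. By dominated convergence, the statements on convergence and \eqref{eq:imag} follow once $\tau(AB_t)$, respectively $\E\|\chi_xB_t\chi_y\|$, is shown to be integrable in $t$.

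\emph{Class {\rm(G)}.} Here $\|B_t\|\le C\eu^{-2gt}$.

\emph{Class {\rm(A)}.} Lemma \ref{lem:count} gives $\E\eu^{-t\delta_2/2}\le C|\Lambda|^2t^{-2}$. For large $t$, apply Lemmas \ref{lem:approx} and \ref{lem:finite} with $\ell$ a large multiple of $\log t$. This yields
\[
\E\|\chi_xB_t\chi_y\|\le Ct^{-2}(\log t)^{2d+1},\qquad \E|F_t|\le C(t^{-3}+\lambda t^{-2})(\log t)^{2d+2}.
\]
Integrability and \eqref{eq:tailA} follow.

\emph{Class {\rm(M)}.} Let $D$ be the set of $(E,E')$ such that $E'<E$ and $[E',E]$ meets $I$. For $A\in\K$, $0<\eta\le1$ and $G=G(u+\iu\eta)$, we claim that
\begin{equation}\label{eq:mA}
\int_D\frac{\di m_A}{\xi^2+\eta^2}\le C\|A\|_2^2+C\eta\int_{I'}\|GAG\|_2^2\,\di u .
\end{equation}
Indeed, let $\rho=\frac12\min(1,\dist(I,\partial I'))$. The part $\xi>\rho$ is bounded by the first term. For the rest, use
\[
\|GAG\|_2^2=\int|E-u-\iu\eta|^{-2}|E'-u-\iu\eta|^{-2}\,\di m_A
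\]
and integrate over $|u-E|\le\rho\eta$.

Now $Gv_jG=\iu[X_j,G]$ and, by \eqref{eq:JJ},
\[
GJG=\iu[X_iS,G]-\tfrac12G\{X_i,\To\}G .
\]
Put $w(u)=\E\|\chi_\FC G(1+|X|)\|_{\rm HS}^2$. Since $\To$ has finite range and norm at most $C\lambda$,
\[
\|Gv_jG\|_2^2\le Cw(u),\qquad\|GJG\|_2^2\le C(1+\lambda^2/\eta^2)\,w(u).
\]
By \eqref{eq:DL}, $\eta\int_{I'}w\le C$. We apply \eqref{eq:mA} to $v_j$ with $\eta\to0$, and to $J$ with $\eta=\lambda$, and obtain
\begin{equation}\label{eq:moments}
\int_D\frac{\di m_{v_j}}{\xi^2}\le C,\qquad\int_D\frac{\di m_J}{\xi^2+\lambda^2}\le C .
\end{equation}

Since $\Li B_0=-\iu Qv_jP$, we have
\[
|\tau(AB_t)|\le\int_{E'\le\mu<E}\xi^{-1}\eu^{-t\xi}\,\di|m_{A^*,v_j}| .
\]
For fixed $(E,E')$, the energies $\mu$ that contribute have measure at most $\xi$. Hence
\[
\int_I\int_T^\infty|\tau(AB_t)|\,\di t\,\di\mu\le\int_D\frac{\eu^{-T\xi}}{\xi}\,\di|m_{A^*,v_j}|
\le C\Big(\int_D\eu^{-2T\xi}\,\di m_{A^*}\Big)^{1/2},
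\]
by the Cauchy--Schwarz inequality and \eqref{eq:moments}. The choice $T=0$ gives integrability for almost every $\mu$. The choice $A=J$, $T=1/\lambda$ gives \eqref{eq:tailM}, because $\eu^{-2\xi/\lambda}\le C\lambda^2/(\xi^2+\lambda^2)$.
\end{proof}

\subsection{Equality of the two conductivities}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
\emph{Class {\rm(P)}.} By (F1), (F2) and the convergence of Riemann sums, $L^{-d}\re\Tr(\varphi_L\mathsf O)\to\sigma_{\conv,ij}$. The formula
\begin{equation}\label{eq:torque}
\mathfrak t(B)=\re\Tr(\chi_B\mathsf R\chi_B)
\end{equation}
defines a periodic, locally finite signed measure, with $\mathfrak t(\FC)=0$ by (F2). Therefore, with $f(x)=x_i\varphi(x)$,
\[
L^{-d}\re\Tr(\varphi_LX_i\mathsf R)=L^{1-d}\sum_{\gamma\in\Gamma}\int_\FC\Big[f\Big(\frac{\gamma+y}L\Big)-f\Big(\frac\gamma L\Big)\Big]\mathfrak t(\di y).
\]
This converges to $|\FC|^{-1}\int_\FC y\,\mathfrak t(\di y)\cdot\int_{\R^d}\nabla f=0$.

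\emph{Lattice Hamiltonians.} We have $[H,\Pi_1^\eta]=[X_j,P]+\iu\eta\Pi_1^\eta$, and the diagonal entries of $[X_j,P]$ vanish. This gives the continuity equation
\[
\Tr\big(\iu[H,\varphi_LX_iS]\,\Pi_1^\eta\big)=\eta\Tr(\varphi_LX_iS\,\Pi_1^\eta).
\]
The kernel $\Pi_1^\eta$ is Hermitian by \eqref{eq:Laplace}, so the real part of $\Tr(\varphi_LJ_{\prop,i}\Pi_1^\eta)$ is $\frac12\Tr(\{\varphi_L,J_{\prop,i}\}\Pi_1^\eta)$. Subtracting the continuity equation, we get
\begin{multline}\label{eq:Ward}
\re\Tr(\varphi_LJ_{\prop,i}\Pi_1^\eta)-\eta\Tr(\varphi_LX_iS\,\Pi_1^\eta)\\
=\frac\iu2\sum_{x,y}\big(\varphi(x/L)-\varphi(y/L)\big)\Tr\big[(y_iH_{xy}s+x_isH_{xy})(\Pi_1^\eta)_{yx}\big].
\end{multline}

Take the expectation and let $\eta\to0$. The expectations of $\Tr[H_{xy}s(\Pi_1^\eta)_{yx}]$, $\Tr[sH_{xy}(\Pi_1^\eta)_{yx}]$ and $\Tr[s(\Pi_1^\eta)_{xx}]$ are invariant under translations. They are of the form $\tau(A\Pi_1^\eta)$ for finitely many $A$ of finite range. So they converge by Lemma \ref{lem:limit}, and the term with the prefactor $\eta$ disappears.

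Only pairs with $|x-y|\le r$ contribute. For these, uniformly,
\[
\varphi(x/L)-\varphi(y/L)=L^{-1}(x-y)\cdot\nabla\varphi(x/L)+o(L^{-1}),\qquad y_i=x_i+O(1).
\]
Since $(J_{\conv,l})_{xy}=\frac\iu2(y_l-x_l)\{H_{xy},s\}$, the limit of the expectation of \eqref{eq:Ward} is
\[
-\sum_l\sum_x\frac{x_i}L\,(\partial_l\varphi)(x/L)\,\mathfrak j_l(x)+o(L^d),\qquad
\mathfrak j_l(x)=\lim_{\eta\to0^+}\E\Tr(\chi_xJ_{\conv,l}\Pi_1^\eta).
\]
The function $\mathfrak j_l$ is periodic, with mean $\sigma_{\conv,lj}$ per unit volume. As $-\int x_i\partial_l\varphi=\delta_{il}$, division by $L^d$ gives $\sigma_{\conv,ij}$ in the limit.

In classes (G) and (A) we can let $\eta\to0$ in \eqref{eq:Ward} without taking the expectation. The periodic coefficients are then replaced by stationary integrable random fields, and the convergence of Riemann sums by the pointwise ergodic theorem. This gives the almost sure statement.
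\end{proof}

\subsection{Approximately conserved spin in a spectral gap}
We first check that
\begin{equation}\label{eq:top}
\sigma_{ij}(\Hc)=\stopo_{ij}.
\end{equation}
In class (P) this is (F3). For a lattice Hamiltonian commuting with $S$ it is the usual computation for charge \cite{BES,BGKS}, as follows. We have $J=Sv_i$, and the off-diagonal part of $v_i$ is $\iu\Li Y$, where $Y=PX_iQ+QX_iP\in\K$. Since $\Pi_1^\eta$ is off-diagonal,
\[
\tau(J\Pi_1^\eta)=-\iu\tau(SY\Li\Pi_1^\eta)\longrightarrow-\iu\tau(SY[X_j,P])=\iu\tau(SP[[X_i,P],[X_j,P]]).
\]

The next lemma is the source of all our second-order bounds.

\begin{lemma}\label{lem:Schwarz}
Let $\mathcal V$ be the complex span of the blocks $\pi_\kappa V\pi_{\kappa'}$ with $\kappa\ne\kappa'$. Let $\Phi$ be holomorphic near $0\in\mathcal V$ and invariant under conjugation by $\eu^{\iu\theta S}$ for all real $\theta$. Suppose that $\zeta\mapsto\Phi(\zeta V)$ is holomorphic and bounded by $M$ for $|\zeta|\le\rho$, where $\rho\ge1$. Then $|\Phi(V)-\Phi(0)|\le2M\rho^{-2}$.
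\end{lemma}

\begin{proof}
Conjugation multiplies the block $\pi_\kappa V\pi_{\kappa'}$ by $\eu^{\iu\theta(\kappa-\kappa')}$. So the differential of $\Phi$ at $0$ vanishes on each block. Hence $\Phi(\zeta V)-\Phi(0)$ has a double zero at $\zeta=0$, and the Schwarz lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}{\rm(i)}]
In both classes $\|VG(\mu)\|+\sum_l\|[V,X_l]G(\mu)\|\le C\lambda$. Put
\[
H_\zeta=\Hc+\zeta V=H+(\zeta-1)V .
\]
Take as contour the circle whose real diameter runs from a point one unit below both $\mu$ and $\spec H$ to $\mu$.

For $|\zeta|\le\rho=c/\lambda$, a Neumann series shows that $(H-\mu)G_\zeta(z)$ is holomorphic in $\zeta$ and bounded by $C$ on the contour, where $G_\zeta(z)=(H_\zeta-z)^{-1}$. The same series shows that $\Hc$ is a gapped model of the same class, whose spectrum below $\mu$ lies inside the contour. Define
\[
P_\zeta=\frac\iu{2\pi}\oint G_\zeta\,\di z,\qquad\text{so that}\qquad [X_j,P_\zeta]=\frac\iu{2\pi}\oint G_\zeta[H_\zeta,X_j]G_\zeta\,\di z ,
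\]
and define $\Pi_{1,\zeta}$ by \eqref{eq:Pi1}. Then $(H-\mu)\Pi_{1,\zeta}$ and $J(H_\zeta)G(\mu)$ are holomorphic and bounded by $C$. So is their product $J(H_\zeta)\Pi_{1,\zeta}$.

In class (G), $|\tau(A)|\le C\operatorname{ess\,sup}\|A\|$. In class (P), $\Pi_{1,\zeta}$ is off-diagonal with respect to $P_\zeta$, so its fibres have rank at most twice that of the fibres of $P$. In both cases $\tau(J(H_\zeta)\Pi_{1,\zeta})$ is holomorphic and bounded by $C$.

The same construction applies to $\Hc+V'$ for small $V'\in\mathcal V$. The result is invariant under conjugation of $V'$ by $\eu^{\iu\theta S}$, since this unitary commutes with $\Hc$, $S$, the $X_l$ and $\chi_\FC$. Lemma \ref{lem:Schwarz} and \eqref{eq:top} conclude the proof.
\end{proof}

\subsection{Approximately conserved spin in a mobility gap}
Let $\lambda>0$ be small. Choose $\ell$ to be a constant multiple of $|\log\lambda|$, large enough that $\eu^{-c\ell}\le\lambda^3$ in \eqref{eq:approx}. Set
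\[
\mathcal D=\int_0^{1/\lambda}|F_t^\Lambda(H)-F_t^\Lambda(\Hc)|\,\di t .
\]
Lemma \ref{lem:finite} gives $\mathcal D\le C\ell^3$ for every configuration. For most configurations more is true.

\begin{lemma}\label{lem:good}
Let $16\lambda\le\delta\le1$. Suppose that
\begin{enumerate}[label={\rm(\alph*)}]
\item one of the intervals $(\mu-\delta,\mu)$ and $(\mu,\mu+\delta)$ contains no eigenvalue of $(\Hc)^\Lambda$;
\item $\mu$ is not an eigenvalue of $(\Hc+\zeta V)^\Lambda$ for any $\zeta\in[0,1]$.
\end{enumerate}
Then $\mathcal D\le C\ell^3\lambda^2/\delta^2$.
\end{lemma}

\begin{proof}
We omit the superscript $\Lambda$. Let $\mu_*$ be the midpoint of the interval in (a). As $\zeta$ runs through $[0,1]$, no eigenvalue crosses $\mu$ or $\mu_*$, so the two energies define the same Fermi projection. Replacing $\mu$ by $\mu_*$ multiplies $p_t$ and the two factors $q_{t/2}$ by scalars whose product is one. Thus $F_t$ is unchanged, and we may work at $\mu_*$.

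The operator $K=\Hc-\mu_*$ has no spectrum in $(-\delta/2,\delta/2)$. Let $\Upsilon$ be the contour
\[
z=-\delta/4+(-1\pm\iu)u,\qquad u\ge0,
\]
oriented upwards, and put $u_\delta=\max(u,\delta/8)$. On $\Upsilon$ we have $\dist(z,\spec K)\ge u_\delta$ and $|z|\le4u_\delta$. For complex $\zeta$ with $|\zeta|\le\rho:=\delta/(16\lambda)$, and $K_\zeta=K+\zeta V$, it follows that $\|(z-K_\zeta)^{-1}\|\le2/u_\delta$. For $t>0$ the function
\[
p_t(\zeta)=\frac1{2\pi\iu}\int_\Upsilon\eu^{tz}(z-K_\zeta)^{-1}\,\di z
\]
is holomorphic. For real $\zeta$ it is the operator $p_t$ of $\Hc+\zeta V$ at the energy $\mu_*$.

By the resolvent identity,
\[
\|p_t(\zeta)-p_t(0)\|\le C\eu^{-t\delta/4}\int_0^\infty\delta\,u_\delta^{-2}\,\di u\le C\eu^{-t\delta/4}.
\]
The operator $K_\zeta p_t(\zeta)$ is given by the same contour integral with an extra factor $z$. Its norm is therefore at most $C\eu^{-t\delta/4}\int_0^\infty\eu^{-tu}\di u$. Since also $\|K_\zeta\|\le C$, we obtain
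\[
\|p_t(\zeta)\|\le C\eu^{-t\delta/4},\qquad\|K_\zeta p_t(\zeta)\|\le C(1+t)^{-1}\eu^{-t\delta/4}.
\]
We define $q_t(\zeta)$ in the same way from $-K_\zeta$, and it obeys the same bounds.

Let $F_t(\zeta)$ be built from these operators and from $J(\Hc+\zeta V)$. The identity \eqref{eq:pJq} holds for complex $\zeta$, with $K_\zeta$ in place of $K$ and with torque $\iu\zeta[V,S]$ of norm at most $C\delta$. Hence
\[
|F_t(\zeta)|\le C\ell^2\big((1+t)^{-1}+\delta\big)\eu^{-t\delta/2}=:M_t .
\]
The construction applies to all small $V'\in\mathcal V$ and is invariant under conjugation by $\eu^{\iu\theta S}$. Lemma \ref{lem:Schwarz} gives $|F_t(1)-F_t(0)|\le2M_t\rho^{-2}$. Finally,
\[
\int_0^\infty M_t\,\di t\le C\ell^2(1+|\log\delta|)\le C\ell^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}{\rm(ii)} and {\rm(iii)}]
The operator $\Hc$ belongs to the same class as $H$. In class (A) this uses that the $e_\alpha$ commute with $s$ and that $\Theta$ permutes the $\pi_\kappa$. Apply \eqref{eq:imag}, \eqref{eq:tailA} or \eqref{eq:tailM}, and \eqref{eq:approx} to both $H$ and $\Hc$. In view of \eqref{eq:top}, it remains to prove
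\[
\av{\mathcal D}\le C\lambda^2\ell^{2d+4}\ \text{ in class (A)},\qquad\av{\mathcal D}\le C\lambda\ell^{d+3}\ \text{ in class (M)}.
\]
Below, $\delta_1$ and $\delta_2$ refer to $(\Hc)^\Lambda$, and we again omit the superscript $\Lambda$.

\emph{Class {\rm(M)}.} Put $\delta=\min(\delta_1,1)$. Lemma \ref{lem:good} applies whenever $\delta\ge16\lambda$. By Lemma \ref{lem:count},
\[
\av{\mathcal D}\le C\ell^3\av{\min(1,\lambda^2/\delta^2)}\le C\ell^3|\Lambda|\lambda .
\]

\emph{Class {\rm(A)}.} Put $\delta=\min(\delta_2,1)$ and consider the event
\[
\mathcal G=\{\delta\ge16\lambda,\ \ \delta_1\delta>2\lambda^2\}.
\]
At most one level lies in $(\mu-\delta,\mu+\delta)$, so (a) holds. We claim that (b) holds on $\mathcal G$. This is clear if $\delta_1>\lambda$.

Otherwise $\delta_1<\delta_2$, and the level $E_1$ nearest to $\mu$ has an eigenprojection $\Pi$ of rank $m$. The operator $\Pi V\Pi$ is a multiple of $\Pi$. For $m=2$ this is because it is Hermitian and commutes with $\Theta$. It is also traceless, since $\Pi$ commutes with every $\pi_\kappa$ and $\pi_\kappa V\pi_\kappa=0$. So $\Pi V\Pi=0$.

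Suppose that $(\Hc+\zeta V)\psi=\mu\psi$ with $\psi\ne0$ and $\zeta\in[0,1]$. The compression of $\Hc+\zeta V-\mu$ to the range of $1-\Pi$ has an inverse $R$ of norm at most $2/\delta$. Hence $\Pi\psi\neq0$ and
\[
(E_1-\mu)\Pi\psi=\zeta^2\,\Pi VRV\Pi\psi .
\]
This gives $\delta_1\le2\lambda^2/\delta$, which is excluded on $\mathcal G$. The claim is proved.

We split $[16\lambda,1]$ into $O(\ell)$ dyadic ranges for $\delta$. On each range, Lemma \ref{lem:count} bounds both the probability of $\delta_1\delta\le2\lambda^2$ and the mean of $\lambda^2/\delta^2$ by $C|\Lambda|^2\lambda^2$. (On the range containing $\delta=1$ we use the first estimate of that lemma.) Also $\Prob(\delta<16\lambda)\le C|\Lambda|^2\lambda^2$. Therefore
\[
\E\mathcal D\le C\ell^3\Big(\Prob(\mathcal G^c)+\E\big[1_{\mathcal G}\,\lambda^2/\delta^2\big]\Big)\le C\ell^4|\Lambda|^2\lambda^2 .\qedhere
\]
\end{proof}

\subsection{A molecular crystal}

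\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Gamma=\Z^2$. Each cell contains a molecule with sites $(0,0)$, $(\frac14,0)$ and $(0,\frac14)$, and different molecules are not coupled. Let $u_1,u_2$ be the spin-up states at the first two sites, and $u_3$ the spin-down state at the third. Let $\Theta$ be the usual time reversal. In the basis $(u_1,u_2,u_3)$ the Hamiltonian is
\[
M=\begin{pmatrix}\omega_1&1&w\\1&\omega_2&\iu w\\w&-\iu w&\omega_3\end{pmatrix},\qquad
w=\frac\lambda{\sqrt2},\quad \omega_1,\omega_2\in[\tfrac12,\tfrac32],\quad\omega_3\in[0,1],
\]
and in the basis $(\Theta u_1,\Theta u_2,\Theta u_3)$ it is $\overline M$. Then $H$ commutes with $\Theta$, the $\omega_k$ are spin-independent potentials, and $\|V\|=\lambda$.

The resolvent vanishes between different molecules. So \eqref{eq:DL} holds for $H$ and $\Hc$, uniformly in $\lambda$. If the $\omega_k$ are independent with bounded densities, so does \eqref{eq:FM}, by Lemma \ref{lem:count} applied to one molecule.

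\emph{The response of one molecule.} Here $\Pi_1$ is the derivative at $\varepsilon=0$ of the Fermi projection of $H-\varepsilon X_j$. Taking traces over the molecule, we have
\begin{equation}\label{eq:mol}
\Tr(\iu[H,X_iS]\Pi_1)=-\iu\Tr(X_iS[X_j,P])=0,\qquad\Tr(J\Pi_1)=-\tfrac12\Tr(\{X_i,\To\}\Pi_1).
\end{equation}
In particular $\stopo=\sigma(\Hc)=0$. Spin-flipping hoppings anticommute with $s$ and do not contribute to $J_\conv$. Thus $J_{\conv,2}=0$ and $\sigma_{21}=0$. On the first block, $J_{\conv,1}=\frac18\partial_\phi M$ at $\phi=0$, where $M_{12}$ is replaced by $\eu^{\iu\phi}$ and $M_{21}$ by $\eu^{-\iu\phi}$.

Let $E_1\le E_2\le E_3$ be the eigenvalues of $M$, and put $a=E_2-E_1$ and $b=E_3-E_1$. Suppose that $E_1<\mu<E_2$. The polynomial $\det(E-M)$ depends on $\phi$ only through the term $2w^2\sin\phi$. Hence the expectation of $J_{\conv,1}$ in the lowest eigenvector is
\[
\tfrac18\partial_\phi E_1=-\frac{w^2}{4ab}.
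\]
For $j=2$ we have $\partial_\varepsilon=-\frac14\partial_{\omega_3}$. Moreover $\partial_{\omega_3}E_k=n_k$, the weight of $u_3$ in the $k$-th eigenvector. The two blocks contribute equally, so the molecule contributes
\begin{equation}\label{eq:Psi}
-\frac{\lambda^2}{16}\Psi,\qquad\Psi=\frac1{ab}\Big(\frac{n_2-n_1}a+\frac{n_3-n_1}b\Big),
\end{equation}
to $\sigma_{12}$.

The upper left $2\times2$ block $M'$ of $M$ has eigenvalues $e\in[-\frac12,\frac12]$ and $e_+\in[\frac32,\frac52]$. The $E_k$ are within $\lambda$ of the numbers $e,\omega_3,e_+$ arranged in increasing order. For small $\lambda$ we thus have $\frac12\le b\le4$. Put $\Delta=\omega_3-e$.

If $\Delta\ge10\lambda$, then $\dist(E_2,\spec M')\ge9\lambda$. The eigenvalue equation then gives $n_1+n_3=1-n_2\le1/81$. As $a\le\min(b,2\Delta)$, it follows that
\begin{equation}\label{eq:lower}
\Psi\ge\frac1{2a^2b}\ge\frac1{32\Delta^2}\qquad\text{for }\Delta\ge10\lambda .
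\end{equation}

\emph{Part {\rm(i)}.} Take $\omega_1=\omega_2=\omega_3=\frac12$ and $\mu=0$. The model is periodic and uniformly gapped, with $\Delta=1$. By \eqref{eq:lower}, $|\sigma_{12}|\ge c\lambda^2$. The cell $[-\frac12,\frac12)^2$ contains exactly one whole molecule. For the standard basis of $\Z^2$, the sharp-cutoff proper conductivity therefore vanishes, by \eqref{eq:mol}. It differs from $\sigma_\conv$, so it depends on the basis by Proposition \ref{prop:UCC}.

\emph{Part {\rm(ii)}.} Take the $\omega_k$ independent and uniformly distributed on their intervals, and $\mu=0$. The model is in class (A) with $m=2$. The variable
\[
e=\tfrac12(\omega_1+\omega_2)-\sqrt{1+(\omega_1-\omega_2)^2/4}
\]
is independent of $\omega_3$. Its density is bounded, and is bounded below on $[-\frac14,0]$.

The matrix $M$ has at most one negative eigenvalue. Indeed, if $\omega_1\omega_2>1$ then $M'>0$. If $\omega_1\omega_2<1$, then $M'$ has one negative eigenvalue and its Schur complement $\omega_3-w^2(\omega_1+\omega_2)/(\omega_1\omega_2-1)$ is positive. So only the event $E_1<0<E_2$ contributes to $\sigma_{12}$. We split it into three parts.
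\begin{itemize}[leftmargin=*]
\item $|\Delta|<10\lambda$. Here $\delta_2\le a\le12\lambda$, where $\delta_2$ refers to the molecule. Since $\|\Pi_1\|\le C/a$, formula \eqref{eq:mol} bounds the contribution by $C\lambda/\delta_2$. By Lemma \ref{lem:count}, its mean is $O(\lambda^2)$.
\item $\Delta\le-10\lambda$. Here $E_1<0$ forces $\omega_3\le\lambda$, and $|\Psi|\le C/\Delta^2$. The mean contribution is at most $C\lambda^2\cdot\lambda\int_{10\lambda}^\infty u^{-2}\di u=O(\lambda^2)$.
\item $\Delta\ge10\lambda$. Here \eqref{eq:lower} applies. This part contains the event $\{e<-10\lambda,\ \omega_3>\lambda\}$.
\end{itemize}
Altogether,
\[
-\sigma_{12}\ge c\lambda^2\int_{10\lambda}^{1/4}\int_\lambda^1\frac{\di\omega_3\,\di u}{(u+\omega_3)^2}-C\lambda^2\ge c\lambda^2|\log\lambda|-C\lambda^2 .
\]

\emph{Part {\rm(iii)}.} Take $\omega_1=\omega_2=1$, $\omega_3=10\lambda$ and $I=[-\frac14,\frac14]$. Then $\Delta=10\lambda$. By \eqref{eq:Psi} and \eqref{eq:lower}, $|\sigma_{12}|\ge c$ for $\mu\in(E_1,E_2)$. This interval lies in $I$ and has length at least $8\lambda$.
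\end{proof}

\appendix
\section{Unit Cell Consistency for sharp cutoffs}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:UCC}]
One implication is clear, since $\sigma_\conv$ does not depend on the cell. For the other, fix $j$ and suppose that the vector
\[
\mathbf r=(\sigma^a_{\rot,ij})_{i=1}^d=|\FC|^{-1}\int_{\FC_a}x\,\mathfrak t(\di x)
\]
is independent of $a$, where $\mathfrak t$ is the measure \eqref{eq:torque}. By periodicity, the total variation $|\mathfrak t|(\FC_a)$ is also independent of $a$.

Fix a basis $a$, and let $b_1,\dots,b_d$ be the dual basis, so that $b_k\cdot a_l=\delta_{kl}$. For $n\in\Z$, the basis $(a_1,a_2-na_1,a_3,\dots,a_d)$ has first dual vector $b_1+nb_2$. On its cell we have $|(b_1+nb_2)\cdot x|\le\frac12$. Hence
\[
|(b_1+nb_2)\cdot\mathbf r|\le\frac{|\mathfrak t|(\FC)}{2|\FC|}\qquad\text{for all }n\in\Z .
\]
This forces $b_2\cdot\mathbf r=0$. Permuting the basis gives $b_l\cdot\mathbf r=0$ for every $l$, so $\mathbf r=0$.
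\end{proof}

\end{document}
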